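# Deforming Galois covers in towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dang proved that an equal-characteristic deformation of a sub-cover of a cyclic cover of curves extends to the whole cover. We determine how far this holds for other Galois groups. In odd characteristic we find all pairs $(G,N)$ for which deformations of the $G/N$-sub-cover always extend, both for curves and for extensions of power series rings. In every characteristic we find all groups whose subgroups have this property for every $N$. In characteristic two they include the dihedral $2$-groups. For an arbitrary inertia group, deformations extend along the ramification filtration once the conductors grow by a factor of $2p+2$.

## 1. Introduction

Fix an algebraically closed field $k$ of characteristic $p>0$, and let $R=k[[t]]$. A *local $G$-extension* is a $G$-Galois extension of power series rings in one variable over $k$. Its group is *cyclic-by-$p$*: it has the form $P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.

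Cyclic covers of curves lift to characteristic zero, by Obus–Wewers [OW] and Pop [Po]. Saïdi [Sa] conjectured that the lift of a sub-cover can be prescribed. This refined problem is treated for $\mathbb Z/4$ in [D2], and for metacyclic groups by Kalita and Ray [KR]. Chinburg, Guralnick and Harbater [CGH] asked which other groups satisfy the conclusion of the Oort conjecture; see [Ha] for the answer in odd characteristic.

In equal characteristic every cover has a constant deformation, so only the refined problem has content.

**Definition 1.1.** Let $N$ be a normal subgroup of a finite group $G$. We call $(G,N)$ a *tower pair* if the following holds for every $G$-cover $Z\to X$ of smooth projective connected $k$-curves: each deformation of $Z/N\to X$ over $R$ is, after a finite extension of $R$, the quotient by $N$ of a deformation of $Z\to X$. For $G$ cyclic-by-$p$, *local tower pairs* are defined in the same way using local $G$-extensions.

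The main theorem of [D1] states that $(G,N)$ is a tower pair when $G$ is cyclic. For odd $p$ we replace this hypothesis by a necessary and sufficient one.

**Theorem 1.2.** *Let $p$ be odd. Then $(G,N)$ is a tower pair if and only if both of the following hold.*

1. *The Sylow $p$-subgroups of $G$ are cyclic, or one of $|N|$ and $|G/N|$ is prime to $p$.*
2. *If a cyclic-by-$p$ subgroup $I\subseteq G$ has non-cyclic image of order $p\ell$ in $G/N$, where $\ell$ is a prime (possibly $p$), then $I\cap N$ is a $p$-group.*

Condition (2) is automatic when $N$ is a $p$-group. For $p=3$ and the non-abelian group $G=\mathbb Z/3\rtimes\mathbb Z/8$, it holds for $N=\mathbb Z/2$ and fails for $N=\mathbb Z/4$.

The local problem is finer, since one cannot pass to subgroups. Say that a cyclic-by-$p$ group is *of affine type* if its quotient by some normal $p$-subgroup is a non-cyclic group $\mathbb F_q\rtimes C$, with $q$ a power of $p$ and $C\subseteq\mathbb F_q^\times$.

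**Theorem 1.3.** *Let $G=P\rtimes C$. Then $(G,N)$ is a local tower pair if both of the following hold.*

1. *$P$ is cyclic, or $N\cap P\in\{1,P\}$.*
2. *$N$ is a $p$-group, or $G/N$ is not of affine type.*

*For odd $p$ these conditions are also necessary.*

The next two theorems hold for every $p$. We count $(\mathbb Z/2)^2$ as dihedral.

**Theorem 1.4.**

1. *A $p$-group forms a tower pair with each of its normal subgroups if and only if it is cyclic, or $p=2$ and it is dihedral.*
2. *Let $G$ be any finite group. All pairs $(G',N)$ with $N\trianglelefteq G'\subseteq G$ are tower pairs if and only if each cyclic-by-$p$ subgroup of $G$ is cyclic, or is $\mathbb Z/p^n\rtimes C$ with $C$ acting faithfully, or (when $p=2$) is a dihedral $2$-group or $A_4$.*

**Theorem 1.5.** *Let $G=P\rtimes C$ act faithfully on $k[[z]]$, and let $u_1<\dots<u_s$ be the upper breaks of $k[[z]]/k[[z]]^P$. Let $N$ be the ramification group $P^{u_{r+1}}$, where $1\le r<s$. If*
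$$u_{i+1}+1\ge(2p+2)(u_i+1)\qquad(r\le i<s),$$
*then every deformation of the $G/N$-sub-extension extends to the $G$-extension, after a finite extension of $R$.*

For odd $p$, the factor $2p+2$ cannot be lowered to $p$ (Remark 5.4).

*Remark 1.6.* We do not classify individual pairs $(G,N)$ when $p=2$. The dihedral groups show that the criteria for odd $p$ are no longer necessary there.

*Remark 1.7.* Our proof covers the cyclic case without Hurwitz trees, but that case is Dang's theorem. The Cartier equation of §3 is an integral version of the equation that he solves at the vertices of a tree. Pries [Pr] studied towers of *equiramified* deformations, counted their parameters, and exhibited a difficulty for $Q_8$ in characteristic two. Our parameter count also lets branch points split and move. The reductions to small groups follow the pattern of [CGH].

### 1.1. Outline of the proofs

**Step 1.** We reduce to the local problem and construct two explicit families of deformations (§2).

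**Step 2.** We divide a character of the disc by $p$ while controlling its conductor divisor. We then show that its reduction can be corrected without exceeding that bound (§3).

**Step 3.** We deduce all the positive results (§4).

**Step 4.** We show that a deformation with many branch points has too few covers above its generic fiber to account for those above its special fiber (§5).

Three proofs are postponed to §6.

### 1.2. Notation and conventions

Put $K=\operatorname{Frac}R$. We enlarge $R$ by finite extensions without comment, and a bar denotes reduction.

Let $A=R[[x]]$. A *point* of the disc is an element $b\in\overline K$ of positive valuation. The finitely many points under discussion are assumed to be rational. For a divisor $E=\sum E(b)[b]$, put
$$Q_E=\prod(x-b)^{E(b)},\qquad A(E)=Q_E^{-1}A,\qquad A^\circ=\bigcup_E A(E).$$
The ring $A^\circ$ reduces to $k((x))$. An element of $A^\circ$ lies in $A(E)$ exactly when its pole order at each $b$ is at most $E(b)$.

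Characters have $p$-power order and are written additively. Breaks are upper breaks. A ramified character of break $u$ has conductor $u+1$, and an unramified one has break and conductor $0$. A *character of $A^\circ$* is an element $\chi\in H^1(A^\circ,\mathbb Q_p/\mathbb Z_p)$. It is represented by a Witt vector over $A^\circ$, modulo the image of $\wp=\mathrm F-1$. We write $D(\chi)=\sum_b\operatorname{cond}_b(\chi)[b]$, with conductors computed over $\overline K((x-b))$. Finally, $M^\vee=\operatorname{Hom}(M,\mathbb F_p)$.

## 2. Deformations of Galois covers

### 2.1. The local-to-global principle

**Proposition 2.1.** *The pair $(G,N)$ is a tower pair if and only if $(I,I\cap N)$ is a local tower pair for every cyclic-by-$p$ subgroup $I\subseteq G$.*

*Proof.* Fix a deformation of $X$. By formal patching, deformations of $Z\to X$ over it correspond to collections of deformations of the local extensions, one for each branch point. The correspondence respects quotients ([BM, §3], [Sa, §1.2]). Thus a deformation of $Z/N$ extends exactly when its local components do.

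It remains to realize a given local $I$-extension inside a connected $G$-cover. Embed $G$ in $S_n$. By Krasner's lemma and weak approximation, some polynomial of degree $n$ over $k(x)$ has the given local Galois representation at $x=0$, and has inertia generators of every cycle type at other points. Its Galois group meets every conjugacy class of $S_n$, so it equals $S_n$. If $Z$ is the curve of its splitting field, take $Z\to Z/G$. ∎

### 2.2. The different criterion

We use the following criterion [GM, I, 3.4]. Suppose a Galois cover of $\operatorname{Spec}A^\circ$ reduces to a field extension of $k((x))$ with the same group. Then the degree of its geometric generic different is at least that of the reduction. Equality holds exactly when the normalization of $A$ is a deformation of the reduction.

Call $\chi$ *good* if its cover is such a deformation. The conductor–discriminant formula gives:

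> **(2.1)** If $p\chi$ is good and $\bar\chi\neq0$, then $\deg D(\chi)\ge\operatorname{cond}\bar\chi$, with equality exactly when $\chi$ is good.

Next consider a non-trivial local Galois $p$-extension $\Lambda'/\Lambda$ of degree $n$, with different exponent $d$ and largest break $u$. By [Se, IV], its Herbrand function satisfies $\Psi(w)+1\ge n(w+1)-d$, with equality for $w\ge u$, and
$$1\le(1-1/p)(u+1)\le d/n<u+1.\tag{2.2}$$
If $e\ge u+1$, a character $\xi$ of $\Lambda$ of conductor at most $e$ satisfies
$$\operatorname{cond}(\xi|_{\Lambda'})\le ne-d,\tag{2.3}$$
with equality if $\operatorname{cond}\xi=e>u+1$.

### 2.3. Fixed points and twists

Let $g\ne1$ belong to the Galois group of a deformation $R[[y]]$. Weierstrass preparation for $g(y)-y$ shows that $g$ has a finite, non-zero number of fixed points. It has exactly one if its order is prime to $p$. Hence *a non-trivial normal subgroup of order prime to $p$ forces a point fixed by the whole group.*

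By averaging, we choose a coordinate $x$ on the tame quotient such that $c(x)=\theta(c)x$ for a faithful character $\theta:C\to k^\times$. In particular tame deformations are constant, so $(G,P)$ is always a local tower pair.

Let $M\trianglelefteq G$ be elementary abelian and central in $P$, and put $H=G/M$. View an $H$-cover as a representation $\sigma$ of a Galois group or fundamental group $\Gamma$. Let $\Gamma'$ be the kernel of $\Gamma\to C$. Over a field of characteristic $p$, lifts $\rho:\Gamma\to G$ exist because $\operatorname{cd}_p\Gamma\le1$. Up to $M$-conjugacy, the lifts form a torsor under $H^1(\Gamma',M)^C$. For $\alpha\in M^\vee$, a lift gives a character $\alpha\rho$ of the $H$-cover. Replacing $\rho$ by its twist $\zeta\rho$ adds to this character the restriction of $\alpha\zeta$.

Suppose now that $M$ is a minimal normal $p$-subgroup, hence central in $P$ and irreducible under $C$. Put
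$$S_v=\Big(\bigoplus_{1\le i\le v,\ p\nmid i}M\otimes kx^{-i}\Big)^C.$$
Call $v$ *suitable* if $S_v$ has an element of pole order $v$. Any $2|C|$ consecutive positive integers include a suitable one.

Let $\rho$ lift a local $H$-extension, with all its breaks over $k((x))$ less than $v$, and let $\zeta\in S_v$ have pole order $v$. By irreducibility, $\alpha\zeta$ has break $v$ for every $\alpha\ne0$. So $\zeta\rho$ is a local $G$-extension whose last ramification group is $M$, with break $v$.

**Lemma 2.2.** *Let $N'\subseteq N$ be normal subgroups of a cyclic-by-$p$ group $G$.*

1. *Every local $G/N$-extension is contained in a local $G$-extension.*
2. *If $(G,N)$ is a local tower pair, so is $(G/N',N/N')$.*
3. *If $(G/N',N/N')$ and $(G,N')$ are local tower pairs, so is $(G,N)$.*

*Proof.* For (1), reach $G/(N\cap P)$ by a tame compositum, and then twist as above along a chief series; compare [CGH, §2]. Part (2) follows from (1), and (3) is immediate. ∎

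### 2.4. Two families of deformations

Let $C$ act on $A$ through $\theta$, and fix a character $\varepsilon:C\to\mathbb F_q^\times$. Let $L$ be the $C$-module whose dual is $\mathbb F_q$ with action $\varepsilon$. An additive family $(f_\lambda)_{\lambda\in\mathbb F_q}$ in $A^\circ$ with $c(f_\lambda)=f_{\varepsilon(c)\lambda}$ defines a class $\eta\in H^1(A^\circ,L)^C$, and so an $L\rtimes C$-cover. In both examples below, $\bar f_\lambda=\lambda x^{-u}$ with $p\nmid u$.

**Example 2.3.** Let $m>0$ be prime to $p$ and divisible by $|C|$. Choose $e$ with $\theta^{-e}=\varepsilon$ and $a:=qe-m>0$. Put
$$f_\lambda=\lambda\,\frac{x^{-qe}-t^{q-1}x^{-e}}{x^m-t^q},\qquad u=a+2m.$$
With $g=x^{-e}/t$, we have
$$f_\lambda+\lambda(g^q-g)=\lambda(g^q-g)\,\frac{x^m}{x^m-t^q},$$
and $\lambda(g^q-g)$ is Artin–Schreier trivial. So the conductor of $f_\lambda$ is at most $a+1$ at $0$, and at most $2$ at each root of $x^m=t^q$. These bounds add up to $u+1$. By (2.1) they are equalities for $\lambda\ne0$, and the cover is a deformation.

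**Example 2.4.** This arrangement of branch points is modelled on Matignon's [Ma]. Choose $j>0$ and $a\ge-1$, both prime to $p$, with $\theta^j=\varepsilon$ and $a\equiv-pj\pmod{|C|}$. Put $\nu=q-q/p$ and $\operatorname{Tr}X=X+X^p+\dots+X^{q/p}$, and set
$$f_\lambda=\lambda x^{-a}\prod_{w\in\mathbb F_q,\ \operatorname{Tr}(\lambda w)\ne0}(x^j-tw)^{-p},\qquad u=a+pj\nu.$$
With $X=x^j/t$, this equals $x^{-a}\big(t^{-\nu}\operatorname{Tr}(\lambda X)/(X^q-X)\big)^p$, which is additive in $\lambda$. Reindexing the product gives
$$c(f_\lambda)=\theta(c)^{-a}\varepsilon(c)^{-p}f_{\varepsilon(c)\lambda}=f_{\varepsilon(c)\lambda}.$$
For $\lambda\ne0$, the conductor is at most $a+1$ at $0$ and at most $p$ at each of the $j\nu$ other poles. Again (2.1) forces equality, and the cover is a deformation. It has $j(q-1)$ branch points other than $0$, each with inertia group of order $p$ and break $p-1$. If $a=-1$, it is unramified at $0$.

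## 3. Artin–Schreier–Witt covers of a disc

### 3.1. Witt vectors and differential forms

Let $\Omega$ be algebraically closed of characteristic $p$. For $f=(f_1,\dots,f_n)\in W_n(\Omega((x)))$, put
$$|f|=\max\big(0,\ \max_i(-p^{n-i}\operatorname{ord}f_i)\big),\qquad \omega(f)=\sum_i f_i^{p^{n-i}-1}df_i.$$
The form $\omega(f)$ is the one underlying Kato's refined Swan conductor [Ko]. The map $\omega$ is additive and kills the image of $\mathrm F$, and $\omega(f)$ has pole order at most $|f|+1$. We have $|f\pm g|\le\max(|f|,|g|)$ and $|\mathrm Fg|=p|g|$.

A character has a representative whose entries have only poles of order prime to $p$. Its break equals $|f|$ for such a representative, and is at most $|f|$ for every representative [Ga, Theorem 1].

**Lemma 3.1.** *Let $u\ge0$ be real, and suppose $|f|\le pu$. The character of $f$ has break at most $u$ if and only if $\omega(f)$ has pole order at most $u+1$.*

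*Proof.* If the break is at most $u$, write $f=f'+\wp(g)$ with $|f'|\le u$. Then $|g|\le u$, and $\omega(f)=\omega(f')-\omega(g)$.

Conversely, work one entry at a time to write $f=f'+\mathrm Fg$, where $|\mathrm Fg|\le|f|$ and the entries of $f'$ involve only exponents prime to $p$. The summands of $\omega(f')=\omega(f)$ that have poles have distinct pole orders. Hence $|f'|\le u$. The character is also represented by $f'+g$, and $|f'+g|\le u$. ∎

The next lemma is proved in §6.1.

**Lemma 3.2.** *Let $\chi$ be a character of $A^\circ$ killed by $p^n$. Let $E_1,\dots,E_n$ be effective divisors with $E_{i+1}\ge pE_i$. Suppose that $p^{n-i}\chi$ has break at most $pE_i(b)$ at $b$, for all $i$ and $b$. Then $\chi$ has a representative with $f_i\in A(pE_i)$ for all $i$.*

### 3.2. Solving the Cartier equation over $R$

Write a form over $A^\circ$ as $\sum_{i=0}^{p-1}h_ix^i\,dx$, where each $h_i$ is a function of $x^p$. Let $\mathcal C$ send this form to $h_{p-1}$. This is the relative Cartier operator. It is linear over functions of $x^p$, and $\mathcal C(g^{p-1}dg)=(dg/dx)^p$. A form in $A(pE)\,dx$ that is killed by $\mathcal C$ has a primitive in $A(pE)$.

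If $T$ is an effective divisor of degree less than $p$, the form
$$\omega_T=Q_T\,x^{p-1-\deg T}dx$$
satisfies $\mathcal C(\omega_T)=1$.

**Proposition 3.3.** *Let $\chi$ be a character of $A^\circ$, and put $D=D(\chi)$. Let $T$ be an effective divisor of degree less than $p$, supported on $D$. There is a character $\chi'$ of $A^\circ$ with $p\chi'=\chi$ and $D(\chi')\le pD-T$.*

*Proof.* Let $\chi$ have order $p^n$, and let $E_i(b)$ be the break of $p^{n-i}\chi$ at $b$. Take $f$ as in Lemma 3.2. By Lemma 3.1, $\omega(f)=h\,dx$ with $h\in A(D)$.

The form $\omega(f_1,\dots,f_n,0)$ lies in $A(p^2E_n)\,dx$, and $\mathcal C$ sends it to $h^p$. The same two statements hold for $h^p\omega_T$, since $D\le pE_n$. So there is $f_{n+1}\in A(p^2E_n)$ with
$$\omega(f_1,\dots,f_{n+1})=h^p\omega_T\in A(pD-T)\,dx.$$
Let $\chi'$ be the character of this vector. It is unramified outside $D$. At $b\in\operatorname{supp}D$, apply Lemma 3.1 with $u=pD(b)-T(b)-1\ge pE_n(b)$. ∎

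Call an effective divisor $D$ *full* if none of its multiplicities is $1$ and $p\lceil D/p\rceil-D$ has degree less than $p$.

**Proposition 3.4.** *Let $D$ be full. Every character of $k((x))$ killed by $p$ and of conductor at most $\deg D$ is the reduction of a character $\xi$ of $A^\circ$ with $p\xi=0$ and $D(\xi)\le D$.*

*Proof.* Put $E=\lceil D/p\rceil$ and $T=pE-D$. We may assume that the character is non-zero, and represent it by $g_0$ of pole order less than $\deg D$. Lift $dg_0$ to $\omega\in A(D)\,dx$. The form $\omega-\mathcal C(\omega)\omega_T$ is another such lift, and it equals $dg$ for some $g\in A(pE)$. After adding an element of $Q_E^{-p}R[[x^p]]$ to $g$, we have $\bar g=g_0$. Since $E(b)\le D(b)-1$ on the support of $D$, Lemma 3.1 gives the required bound. ∎

## 4. Extending deformations

### 4.1. Cyclic wild inertia

**Proposition 4.1.** *If $P$ is cyclic and $N\subseteq P$, then $(P\rtimes C,N)$ is a local tower pair.*

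*Proof.* By Lemma 2.2 and §2.3, we may assume $|N|=p<|P|$. Let $A$ be the ring of $P/N$-invariants of the given deformation, which is then defined by a good character $\chi$ of $A^\circ$. The $P$-extension to be deformed is defined by a character $\bar\psi$ with $p\bar\psi=\bar\chi$. The group $C$ acts on both characters through the same $\varepsilon:C\to\mathbb Z_p^\times$.

Put $D=D(\chi)$, $d=\deg D$ and $d'=\operatorname{cond}\bar\psi$. Then $j:=d'-pd\ge1-p$, with equality if $j\equiv1\pmod p$. The lower breaks of $P$ are congruent modulo $|C|$ [Se, IV, Proposition 9]. So are the upper breaks, and therefore $d'\equiv d\pmod{|C|}$.

We choose a $C$-stable full divisor $D'$ of degree $d'$. If $j\ge0$ or $0\in\operatorname{supp}D$, take $D'=pD+j[0]$. Otherwise $C$ acts freely on $\operatorname{supp}D$, so $|C|$ divides $d$, $d'$ and $j$. In that case take $D'=pD-T$, where $T$ is a multiple of one orbit in $\operatorname{supp}D$ and has degree $-j$.

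Proposition 3.3 gives $\chi'$ with $p\chi'=\chi$ and $D(\chi')\le D'$. By (2.1), $\bar\psi-\bar\chi'$ has conductor at most $d'$. Proposition 3.4 lifts it to a character $\xi$ killed by $p$ with $D(\xi)\le D'$. Put
$$\psi=|C|^{-1}\sum_{c\in C}\varepsilon(c)^{-1}c(\chi'+\xi).$$
Then $p\psi=\chi$, the reduction of $\psi$ is $\bar\psi$, and $D(\psi)\le D'$. So $\psi$ is good. Its cover is Galois over $A^C$, because $c\psi=\varepsilon(c)\psi$, and reduction identifies the Galois group with $G$. ∎

### 4.2. Dihedral $2$-groups

In this subsection $p=2$, so the full divisors include all even effective divisors. Corestriction of characters is the trace of Witt vectors.

**Lemma 4.2.** *Let $\Lambda'/\Lambda$ be a local quadratic extension of conductor $d_0$, which is even.*

1. *If $\psi$ has break $u$, then $\operatorname{Cor}\psi$ has break at most $u/2$, with equality if $u$ is even.*
2. *If $2\eta=0$ and $\operatorname{Cor}\eta$ has break $u>0$, then $\eta$ has break at least $2u+d_0-1$.*
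3. *If $2\eta=0$ and $\operatorname{Cor}\eta=0$, then $\eta$ is the restriction of a character killed by $2$.*
4. *The restriction of a character of conductor $e$ has conductor at most $\max(e,2e-d_0)$, with equality if $e>d_0$.*

*Proof.* For (1), choose a representative $f$ with $|f|=u$. Then $|\operatorname{Tr}f|\le u/2$, measured in $\Lambda$. Suppose $u>0$ is even, and let $x$ be a uniformizer of $\Lambda$. By Lemma 3.1, $x^{u/2}\omega(f)$ has a simple pole. Its trace $x^{u/2}\omega(\operatorname{Tr}f)$ therefore has non-zero residue. Lemma 3.1 now shows that the break of $\operatorname{Tr}f$ exceeds $(u-1)/2$.

Part (2) follows from $\operatorname{Tr}\mathfrak m_{\Lambda'}^{-m}=\mathfrak m_\Lambda^{\lfloor(d_0-m)/2\rfloor}$. For (3), let $g$ represent $\eta$. As the trace is surjective, $\operatorname{Tr}g=\wp(\operatorname{Tr}h)$ for some $h$, and then $g-\wp(h)\in\Lambda$. Part (4) is Herbrand's theorem. ∎

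**Proposition 4.3.** *A dihedral $2$-group forms a local tower pair with each of its normal subgroups.*

*Proof.* By Lemma 2.2 we may assume $|N|=2$.

Suppose first that $|G|=4$, and let $\chi$ be the given good character. Among the other two non-zero characters of the special fiber, choose $\bar\xi$ of least conductor. Choose an even effective divisor $D'$ of degree $\operatorname{cond}\bar\xi$ with $D'\le D(\chi)$ or $D'\ge D(\chi)$. Lift $\bar\xi$ by Proposition 3.4. Then
$$\deg D(\chi+\xi)\le\max(\deg D(\chi),\deg D')=\operatorname{cond}(\bar\chi+\bar\xi),$$
and the different criterion applies.

Now let $|G|\ge8$. Let $\pi:\operatorname{Spec}B\to\operatorname{Spec}A$ be the double cover fixed by the cyclic subgroup of index two. Write $D_0$ for its conductor divisor and $\mathfrak D$ for its different. Both are even divisors of the same degree $d_0$.

The given deformation is a good character $\chi$ of $B^\circ$, and we must lift a character $\bar\psi$ with $2\bar\psi=\bar\chi$. The transfer from a dihedral group to its rotation subgroup is trivial, so both characters have corestriction zero. Put $\Delta=D(\chi)$, $D=\pi_*\Delta$ and $u+1=\deg D$. Since $\Delta$ is Galois invariant, $\pi^*D=2\Delta$. The divisor $D$ is even; at the branch points of $\pi$ this follows from Lemma 4.2(1).

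*The special fiber.* Choose a character $\psi_0$ of break $2u$ with $2\psi_0=\bar\chi$. By Lemma 4.2(1), the quadratic character $\bar\psi-\psi_0$ has corestriction of break $u$. By Lemma 4.2(2), its own break, which is odd, is at least $2u+d_0-1$. Hence
$$\operatorname{cond}\bar\psi=2(u+1)+d_0+2j\qquad\text{for some } j\ge-1.$$
Fix $b\in\operatorname{supp}D_0$ and put $\Delta_i=2\Delta+\mathfrak D+i\,\pi^*[b]$. Then $2\Delta\le\Delta_{-1}\le\Delta_j$ and $\deg\Delta_j=\operatorname{cond}\bar\psi$.

*Removing the corestriction.* Proposition 3.3 gives $\chi'$ with $2\chi'=\chi$ and $D(\chi')\le2\Delta$. The character $\operatorname{Cor}\chi'$ is killed by $2$, and its conductor divisor is at most $D$ by Lemma 4.2(1). Lemma 3.2 represents it by some $g\in A(D)$.

Adding $\wp(c/Q_{D/2})$ to $g$, where $c\in R$ solves a monic quadratic equation, we arrange that $g\in A(D-[b])$. Since $\operatorname{Tr}B(\mathfrak D)=A$, we have $g=\operatorname{Tr}h$ for some $h\in B(\Delta_{-1})$. Add the character of $h$ to $\chi'$. As $\Delta_{-1}$ is even, the sum $\chi''$ satisfies
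$$2\chi''=\chi,\qquad\operatorname{Cor}\chi''=0,\qquad D(\chi'')\le\Delta_{-1}.$$

*Correcting the reduction.* By (2.1) and Lemma 4.2(3)–(4), $\bar\psi-\bar\chi''$ is the restriction of a character $\bar\xi$ killed by $2$, of even conductor at most $u+1+d_0+j$. Proposition 3.4 lifts it to $\xi$ with
$$D(\xi)\le D+D_0+2\lfloor j/2\rfloor[b].$$
Lemma 4.2(4) gives $D(\xi|_B)\le\Delta_j$, since $\lfloor j/2\rfloor\le j$. So $\psi=\chi''+\xi|_B$ is a good lift of $\bar\psi$ with $2\psi=\chi$. Its corestriction vanishes, so its conjugate is $-\psi$, and its cover is Galois over $A$. ∎

### 4.3. Proof of Theorem 1.5

By induction we may assume that $N=M$ is the last ramification group. It is elementary abelian and central in $P$. Write $v=u_s$ and $u=u_{s-1}$. Let $B$ be the given deformation, with group $H=G/M$, and let $A=B^{P/M}$. Let $n=|P/M|$, and let $\mathfrak D$ be the different of $B/A$, of degree $d$.

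Since $\operatorname{Tr}B(\mathfrak D)=A$ and $p\nmid|C|$, some $\beta\in B(\mathfrak D)$ has $\sum_{h\in H}h\beta=1$. The usual homotopy built from $\beta$ writes any cocycle of $H$ with values in $M\otimes B(i\mathfrak D)$ as the coboundary of a cochain with values in $M\otimes B((i+1)\mathfrak D)$.

Apply this to a $2$-cocycle defining $G$ to obtain a cochain $a$. Apply it again to the $1$-cocycle $\wp(a)$ to obtain $f\in M\otimes B((p+1)\mathfrak D)$. The equation $\wp(w)=f$ then defines a lift $\rho$ of the given cover to $G$, with $\alpha\rho$ represented by $\alpha(f)$.

The prescribed $G$-extension is a twist $\bar\zeta\bar\rho$. For $\alpha\ne0$, its $\alpha$-character has conductor $n(v+1)-d$. By (2.2) this exceeds $(p+1)d+1$, which bounds the conductor of $\alpha\bar\rho$. By (2.3), $\alpha\bar\zeta$ has conductor exactly $v+1$. In particular, $v$ is an integer prime to $p$.

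For a point $b$, let $n_b$ and $d_b$ be the ramification index and different exponent of $B/A$. At each branch point, let $D(b)$ be the least multiple of $p$ exceeding $(p+2)d_b/n_b$. By (2.2), $D(b)-1$ is at least the largest break at $b$, and $D(b)\le(2p+2)d_b/n_b$. Hence
$$\deg D\le(2p+2)d/n<v+1.$$
The divisor $D'=D+(v+1-\deg D)[0]$ is full and $C$-stable. By Proposition 3.4 and averaging, $\bar\zeta$ lifts to $\zeta\in H^1(A^\circ,M)^C$ with $D(\alpha\zeta)\le D'$ for all $\alpha$.

By (2.3) and the choice of $D$, each $\alpha$-character of $\zeta\rho$ has conductor at most $n_bD'(b)-d_b$ at the points over $b$. The sum of these bounds is $n(v+1)-d$. The different criterion over $B$ finishes the proof. ∎

Combining this with the twists of §2.3 along a chief series gives the following.

**Corollary 4.4.** *Let $N$ be a normal $p$-subgroup of a cyclic-by-$p$ group $G$. Every deformation of a local $G/N$-extension is a quotient of a deformation of some local $G$-extension.*

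### 4.4. Tame kernels

**Proposition 4.5.** *Let $N\ne1$ be a normal subgroup of order prime to $p$ in a cyclic-by-$p$ group $G$. Then $(G,N)$ is a local tower pair if and only if $H=G/N$ is not of affine type.*

*Proof.* A deformation $R[[y]]$ with group $H$ extends exactly when $H$ has a fixed point. Necessity was noted in §2.3. Conversely, if $y=0$ is fixed, each $h(y)/y$ is a unit and hence an $|N|$-th power, so we may adjoin $y^{1/|N|}$. By Lemma 2.2(1), it remains to show that a deformation without a fixed point exists exactly when $H=P\rtimes C$ is of affine type.

Let $H$ have a quotient $L\rtimes C$ as in the definition. Take Example 2.4 with $\theta=\varepsilon^p$, $a=-1$ and $pj\equiv1\pmod{|C|}$. A fixed point would lie over $0$ if $C\ne1$, and would have non-cyclic inertia group if $C=1$. So there is none. Corollary 4.4 extends this deformation to $H$.

Conversely, suppose that some deformation has no fixed point. Then $H$ is not cyclic. If $C=1$, it has the quotient $\mathbb F_{p^2}$, and we are done.

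Otherwise, the fixed point of $C$ has stabilizer $P_1\rtimes C$ with $P_1\ne P$. Choose an irreducible quotient $L$ of the $C$-module $P/P_1\Phi(P)$, where $\Phi$ denotes the Frattini subgroup. In the corresponding $L\rtimes C$-deformation, the fixed point of $C$ is not fixed by $L$. By §2.3, $C$ acts faithfully on $L$. So $H$ is of affine type. ∎

## 5. Obstructions and proofs of the main theorems

### 5.1. Non-cyclic wild inertia in odd characteristic

**Theorem 5.1.** *Let $p$ be odd and $G=P\rtimes C$. If $P$ is not cyclic and $N\cap P\notin\{1,P\}$, then $(G,N)$ is not a local tower pair.*

The obstruction is the following dimension count, proved in §6.3. Let $M\ne P$ be a minimal normal $p$-subgroup of $G$. Let $B$ be a deformation of a local $G/M$-extension, with tame quotient $A=R[[x]]$.

For a branch point $b\ne0$ of $B/A$ and $0\ne\alpha\in M^\vee$, put $w_\alpha(b)=p$ if the inertia group at $b$ has order $p$, has break $p-1$, and has cyclic preimage in $P/\ker\alpha$. Otherwise put $w_\alpha(b)=1$. Let $s(B)$ be the average over $\alpha\ne0$ of $\sum_bw_\alpha(b)$.

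**Proposition 5.2.** *Let $p$ be odd and $v$ suitable. Suppose that the special fiber of $B$ has a lift $\rho_1$ to $G$ whose breaks over $k((x))$ are less than $v$. If*
$$s(B)>v/p+1+(p+1)|C|,$$
*then those $\zeta\in S_v$ of pole order $v$ for which $B$ extends to a deformation of $\zeta\rho_1$ are not Zariski dense in $S_v$.*

*Proof of Theorem 5.1.* **The groups.** Choose a chief factor $(N\cap P)/N'$ of $G$ such that $P/N'$ is not cyclic. Any choice works if $P/(N\cap P)$ is not cyclic. Otherwise $N\cap P\not\subseteq\Phi(P)$, and we take $N'\supseteq N\cap\Phi(P)$. By Lemma 2.2, we may therefore assume that $M=N\cap P$ is minimal normal. Put $H=G/M$.

Let $U$ be the $p$-torsion subgroup of the center of $P/M$. As $p$ is odd, taking $p$-th powers of lifts defines a $C$-linear map $U\to M$. There are two cases.

*Case I: the map is not injective.* Let $L$ be an irreducible submodule of its kernel. The preimage of $L$ in $P$ has exponent $p$.

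*Case II: the map is injective, hence bijective.* Let $L=U$. Then $|L|>p$. Indeed, $P$ has a normal subgroup isomorphic to $(\mathbb Z/p)^2$ [Go, §5.4]. If $|M|=p$, such a subgroup can be chosen to contain $M$, and its image would lie in the kernel of $U\to M$.

In either case put $q=|L|$, and identify $L^\vee$ with $\mathbb F_q$ as in §2.4.

**The deformation.** Fix a local $G$-extension $\rho_0$, with largest break $u_0$ over $k((x))$. Let $\sigma_0$ be the constant deformation of its $H$-quotient. Take $\eta$ from Example 2.3 in Case I, and from Example 2.4 in Case II. We let $m$, respectively $j$, tend to infinity, keeping $a$ bounded and greater than $u_0$. Put $\sigma=\eta\sigma_0$.

The $H/L$-quotient of $\sigma$ is constant. Let $n$ and $d$ be its degree and different exponent over $A$. By (2.3), each non-zero character of $L$ gives a character of this quotient whose total conductor is $n(u+1)-d$ on both fibers. So $\sigma$ is a deformation $B$ of a local $H$-extension. Away from $0$, its ramification is that of $\eta$.

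The next lemma is proved in §6.2.

**Lemma 5.3.** *Put $v_0=(1+1/p)u$ in Case I and $v_0=pu$ in Case II. For large $u$, the reduction $\bar\sigma$ has a lift $\rho_1$ to $G$ whose breaks over $k((x))$ are at most $v_0$.*

Let $v$ be the least suitable integer with $v\ge v_0+p$. In Case I we have $s(B)\ge m$, so
$$s(B)-v/p\ \ge\ m\big(1-2(p+1)/p^2\big)-O(1).$$
In Case II, composing $\alpha$ with the $p$-th power map gives a non-zero character of $L$. It is ramified at $j\nu$ points other than $0$, and these are the points with $w_\alpha(b)=p$. Hence
$$s(B)-v/p=j(q-1)+(p-1)j\nu-pj\nu-O(1)=j(q/p-1)-O(1).$$
Both expressions tend to infinity, so Proposition 5.2 applies to $B$.

**The tame part of $N$.** We must also consider the other deformations $B'$ of $\bar\sigma$ that have the same $G/N$-quotient as $B$. They occur only if $N\ne M$. Each is the Kummer cover of that quotient branched at a fixed point of $G/N$, so there are finitely many.

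In Case II the fixed point is unique, because all other inertia groups have order at most $p<|L|$. In Case I, each $B'$ has the same $m/|C|+1$ wild branch points on the base disc $\operatorname{Spec}A^C$. At most one of them is the tame branch point, so $s(B')\ge m$.

Thus Proposition 5.2 applies to every $B'$. For a general $\zeta\in S_v$, none of them extends to $\zeta\rho_1$. Hence their common $G/N$-quotient does not extend either. ∎

*Remark 5.4.* Take $G=W_2(\mathbb F_q)\rtimes\mathbb F_q^\times$ with $q>p$, and $N=pW_2(\mathbb F_q)$. This is Case II. The counterexample has exactly two breaks $u<v$, and $v+1>p(u+1)$. So Theorem 1.5 is false with $p$ in place of $2p+2$.

### 5.2. Three groups of order eight

**Proposition 5.5.** *Let $p=2$. If $G$ is $(\mathbb Z/2)^3$, $\mathbb Z/4\times\mathbb Z/2$ or $Q_8$, and $G/N\cong(\mathbb Z/2)^2$, then $(G,N)$ is not a local tower pair.*

*Proof.* Take Example 2.4 with $q=4$, $j=1$, $a=-1$ and $C=1$. It deforms $y^4-y=x^{-3}$ and has three branch points $b_1,b_2,b_3$. Its non-zero character $\chi_i$ is unramified at $b_i$ and has conductor $2$ at the other two points. For each $G$ we give a special fiber to which it does not extend.

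For $(\mathbb Z/2)^3$, adjoin a character of conductor $2$. A good lift $\xi$ has a single branch point, and some $\chi_i$ is unramified there. Then $\xi+\chi_i$ has total conductor $6$, while its reduction has conductor $4$.

For $\mathbb Z/4\times\mathbb Z/2$, adjoin $\bar\psi$ of conductor $7$ with $2\bar\psi=\bar\chi_1$. In a deformation, both $\psi$ and $\psi+\chi_2$ would have total conductor $7$. Each has conductor at least $3$ at $b_2$ and at $b_3$. One of them is also ramified at $b_1$, so its total is at least $8$.

For $Q_8$, adjoin $z$ with $z^2+z=y^3$. The translation $y\mapsto y+c$, for $c\in\mathbb F_4^\times$, lifts to $z\mapsto z+c^2y+\text{const}$. The square of this lift is $z\mapsto z+1$, so the group is $Q_8$. The top layer has conductor $10$. In a deformation, each of the six points over the $b_i$ would have inertia group $\mathbb Z/4$ in $G$, and would contribute at least $4$ to that conductor. ∎

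### 5.3. Proofs of Theorems 1.2–1.4

*Proof of Theorem 1.3.* Condition (1) makes $(G,N\cap P)$ a local tower pair, by §2.3 and Proposition 4.1. By Proposition 4.5, condition (2) holds exactly when $(G/(N\cap P),N/(N\cap P))$ is a local tower pair. Lemma 2.2 now gives sufficiency, and also the necessity of (2). For odd $p$, Theorem 5.1 gives the necessity of (1). ∎

*Proof of Theorem 1.2.* By Proposition 2.1, we must impose the conditions of Theorem 1.3 on every pair $(I,I\cap N)$. The first holds for all $I$ exactly when it holds for a Sylow subgroup, which is condition (1).

For the second, note that a non-cyclic cyclic-by-$p$ group of order $p\ell$ is of affine type. Conversely, every group of affine type contains such a group. It contains $(\mathbb Z/p)^2$ if its Sylow $p$-subgroup is not cyclic, and a non-abelian $\mathbb Z/p\rtimes\mathbb Z/\ell$ otherwise. Replacing $I$ by the preimage in $I$ of this subgroup does not change $I\cap N$. This gives condition (2). ∎

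*Proof of Theorem 1.4.* In $A_4$, and in $\mathbb Z/p^n\rtimes C$ with faithful action, every normal subgroup lies in $P$ or contains $P$. So sufficiency in both parts follows from Theorem 1.3 and Propositions 2.1 and 4.3.

For odd $p$, necessity in (1) is contained in Theorem 1.2. Let $p=2$ and let the group be non-cyclic. By Proposition 5.5 and Lemma 2.2, its abelianization is $(\mathbb Z/2)^2$. Such a $2$-group is dihedral, semidihedral or generalized quaternion [Go, Theorem 5.4.5]. In the last two cases it contains a copy of $Q_8$ with the same center. Taking $N$ to be the center contradicts Propositions 2.1 and 5.5.

For necessity in (2), let $I=P\rtimes C\subseteq G$. By (1), $P$ is cyclic or dihedral. Let $C_0$ be the kernel of the action of $C$ on $P$. A non-abelian dihedral $2$-group has no non-trivial automorphism of odd order, so $I/C_0$ is on the stated list. It is either a cyclic $p$-group or of affine type. In the first case $I$ is cyclic. In the second, Proposition 4.5 forces $C_0=1$. ∎

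## 6. Proofs of technical results

### 6.1. Proof of Lemma 3.2

Choose a representative $f\in W_n(A^\circ)$, and suppose inductively that $f_l\in A(pE_l)$ for $l<i$. At each pole $b$ of $f$, write $f=f'+\wp(g)$ over $K((x-b))$, where every $f'_l$ has pole order at most $pE_l(b)$.

The Witt addition polynomials are isobaric when the $l$-th entry has weight $p^{l-1}$. Comparing entries in turn shows that $g_l$ has pole order at most $E_l(b)$ for $l<i$, and that $f_i-\wp(g_i)$ has pole order at most $pE_i(b)$. By partial fractions, there is $h\in K(x)$ with
$$f_i-\wp(h)\in A(pE_i)\otimes K.$$
We may change $h$ by an element of $A(E_i)\otimes K$. So we may take $h=a/(Q_{E_i}Q)$, where $Q=Q_E$ for an effective divisor $E$, and $a\in K[x]$ has degree less than $\deg Q$.

Suppose $a\notin R[x]$. Choose $\lambda$ in the maximal ideal of $R$ such that $\lambda a$ is integral with non-zero reduction. The element $\lambda^pQ_{E_i}^p(f_i-\wp(h))$ lies in $A^\circ\cap(A\otimes K)=A$. But its reduction is $-(\overline{\lambda a}/x^{\deg Q})^p$, which has a pole.

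Hence $h\in A^\circ$. Subtract $\wp(0,\dots,0,h,0,\dots,0)$ from $f$, with $h$ in position $i$. This completes the induction. ∎

### 6.2. Proof of Lemma 5.3

Let $\Gamma\supseteq\Gamma'$ be the absolute Galois groups of $k((x))^C$ and $k((x))$. Let $J$ be the closed subgroup generated by the ramification groups $\Gamma'^{\,y}$ with $y>v_0$. We must show that the obstruction to lifting $\bar\sigma$ vanishes in $H^2(\Gamma/J,M)$. Since $p\nmid|C|$, we may restrict to $\Gamma'/J$ and then apply each $\alpha\in M^\vee$.

Let $c\in H^2(P/M,\mathbb F_p)$ be the resulting extension class. On $\Gamma'$, the map $\bar\sigma$ is $(\bar\eta,\bar\sigma_0)$ followed by the multiplication $L\times P/M\to P/M$. By the Künneth formula, the obstruction has the form
$$\bar\sigma_0^*c+\sum_i\chi_i\cup\kappa_i+\bar\eta^*(c|_L),$$
where the characters $\chi_i$ factor through $\bar\eta$ and the $\kappa_i$ through $\bar\sigma_0$. The first term vanishes because $\rho_0$ lifts $\bar\sigma_0$.

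Consider a term $\chi\cup\kappa$ with $\kappa\ne0$ and $\chi$ represented by $\lambda x^{-u}$. In the field cut out by $\kappa$, fix an element $\beta$ of trace $1$. The character $\chi'$ of $\beta\lambda x^{-u}$ has break at most $pu+O(1)$. The Herbrand function of that field has $\Psi(v_0)\ge(p+1)u-O(1)$, so $\chi'$ is trivial on $J$ for large $u$. In $H^2(\Gamma'/J,\mathbb F_p)$ we then have
$$\chi\cup\kappa=\operatorname{Cor}(\chi'\cup\operatorname{Res}\kappa)=0.$$

The class $c|_L$ is a sum of cup products and Bocksteins of characters. No Bockstein occurs in Case I, where the extension has exponent $p$. In Case II the Bocksteins pull back to zero, because the Witt vector $(\lambda x^{-u},0)$ has break at most $pu=v_0$.

It remains to treat $\chi\cup\chi'$ for independent characters factoring through $\bar\eta$. We use curves of the kind studied in [GV]. Put $X=x^{-u}$. The two characters come from a $(\mathbb Z/p)^2$-extension of $k(X)$ of genus $0$. Write it as $k(y)$, with the group acting by translations. After scaling $y$, the translations are by the roots $a$ of
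$$a^{p^2}+2\gamma^pa^p+a=0$$
for some $\gamma\in k$. They lift to the curve $z^p-z=y^{p+1}+\gamma y^2$ by $z\mapsto z+a^{1/p}y+\text{const}$.

These lifts have order dividing $p$. The commutator of two of them translates $z$ by $\pm(a^{1/p}a'-a'^{1/p}a)$, which is non-zero for independent $a$ and $a'$. So this curve is a Heisenberg cover of the $X$-line, and its extension class is a non-zero multiple of $\chi\cup\chi'$. Its lower breaks at infinity are $1$ and $p+1$, so its upper breaks are $1$ and $1+1/p$. After the tame base change $X=x^{-u}$, the largest break is $(1+1/p)u\le v_0$. Hence $\chi\cup\chi'$ vanishes on $\Gamma'/J$. ∎

### 6.3. Proof of Proposition 5.2

Write $|M|=p^r$ and $H=G/M$. By the Katz–Gabber theorem [Kz], a local extension extends uniquely to a cover of $\mathbb P^1_x/C$ whose wild part is étale over $\mathbb P^1_x\setminus\{0\}$. Let $Z_\zeta$ be this cover for $\zeta\rho_1$. By patching, $B$ is the completion of a smooth proper $H$-curve $\mathcal Y$ over $R$ with $\mathcal Y/(P/M)=\mathbb P^1_R$.

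The genus $g$ of $Z_\zeta$ is the same for all $\zeta$ of pole order $v$. It is at least $2$, because $p$ is odd and $s(B)>p$ forces $\mathcal Y_K$ to have at least two wild branch points.

Let $\mathcal M$ be the stack over $R$ of smooth proper connected curves of genus $g$ with a faithful $G$-action and an equivariant map of degree $|M|$ to $\mathcal Y$. It is a Deligne–Mumford stack of finite type.

If $B$ extends to $\zeta\rho_1$, patching shows that $Z_\zeta$ lies in the closure of $\mathcal M_K$. The special fiber of that closure has dimension at most $\dim\mathcal M_K$. The $Z_\zeta$ are pairwise non-isomorphic objects of $\mathcal M_k$, and they form a family after a dominant, generically finite base change of $S_v$. Moreover,
$$\dim S_v\ge r(p-1)\Big\lfloor\frac v{p|C|}\Big\rfloor\ge\frac r{|C|}\Big(v-\frac vp\Big)-r(p-1).$$
By the hypothesis on $s(B)$, it therefore suffices to prove that
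$$\dim\mathcal M_K\le\frac r{|C|}\big(v+1-s(B)\big)+2r.\tag{6.1}$$
We show that every point $\rho\in\mathcal M(\Omega)$, with $\Omega\supseteq\overline K$ algebraically closed, is defined over a field whose transcendence degree over $\overline K$ satisfies this bound.

**Conductors.** For $b\in\mathbb P^1(\Omega)$, let $n_b$ and $d_b$ be the ramification index and different exponent of $\mathcal Y_\Omega\to\mathbb P^1_\Omega$. For $\alpha\ne0$ and $b'$ over $b$, put
$$e_\alpha(b)=\big(\operatorname{cond}_{b'}(\alpha\rho)+d_b\big)/n_b.$$
This does not depend on $b'$, since $M$ is central in $P$. Let $e(b)$ and $w(b)$ be the averages of $e_\alpha(b)$ and $w_\alpha(b)$ over $\alpha\ne0$. They are constant on $C$-orbits. Since $\rho$ has the same genus as $Z_\zeta$, the Riemann–Hurwitz formula gives
$$\sum_be(b)=v+1.\tag{6.2}$$

At a branch point $b\ne0$ of $\mathcal Y$, we have $e_\alpha(b)\ge1$ by (2.2). If $w_\alpha(b)=p$, then $e_\alpha(b)$ is the conductor of a $\mathbb Z/p^2$-extension with first break $p-1$, so $e_\alpha(b)\ge p(p-1)+1$. In both cases
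$$\#\{i:\ 1\le i\le e_\alpha(b)-1,\ p\nmid i\}\le e_\alpha(b)-w_\alpha(b).\tag{6.3}$$

**Coefficients.** Fix a lift $\rho'$ of $\mathcal Y_{\overline K}$ to $G$, defined over $\overline K$. Then $\rho=\xi\rho'$ for a unique $C$-invariant element
$$\xi=\sum_b\ \sum_{i\ge1,\ p\nmid i}m_{b,i}(x-b)^{-i},\qquad m_{b,i}\in M\otimes\Omega,$$
where $(x-\infty)^{-1}$ means $x$. We claim that $\alpha(m_{b,i})\in\overline K$ whenever $i>e_\alpha(b)-1$.

If $\mathcal Y$ is unramified at $b$, these coefficients cancel the corresponding ones of $\alpha\rho'$. The latter lie in $\overline K$, and they vanish if $b$ is transcendental.

Otherwise $b$ is defined over $\overline K$. Let $\tau\in\operatorname{Aut}(\Omega/\overline K)$. The restriction of $\tau(\alpha\xi)-\alpha\xi$ to $\mathcal Y$ has conductor at most $n_be_\alpha(b)-d_b$ at $b'$. Consider the subgroup of the local Galois group at $b$ generated by the ramification groups of index greater than $e_\alpha(b)-1$. By the inequality for $\Psi$ in §2.2, the restriction of $\tau(\alpha\xi)-\alpha\xi$ to this subgroup factors through its image in the finite inertia group of $\mathcal Y$. So there are only finitely many possibilities for that restriction. The coefficients in question thus have finite orbits under $\operatorname{Aut}(\Omega/\overline K)$, which proves the claim.

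**Counting.** The element $\xi$ is determined by its poles and by the scalars $\alpha_l(m_{b,i})$. Here $b$ runs through representatives of the $C$-orbits, and $\alpha_1,\dots,\alpha_r$ is a basis of $M^\vee$ that may depend on $b$. Averaging over all bases, we bound the contribution of each orbit to the transcendence degree.

- The orbit of a branch point $b\ne0$ contributes at most $r(e(b)-w(b))$, by (6.3).
- The orbit of any other $b\ne0,\infty$ contributes at most $re(b)$. Indeed, each $\alpha_l$ ramified at $b$ contributes at most $e_{\alpha_l}(b)-1$ coefficients. If the pole $b$ is itself transcendental, it adds one more parameter, but then at least one $\alpha_l$ is ramified there.
- At $b=0$ or $\infty$, irreducibility of $M$ makes $e_\alpha(b)$ independent of $\alpha$. Each $m_{b,i}$ lies in an eigenspace of $C$, and the dimensions of these eigenspaces add up to $r$ over any $|C|$ consecutive values of $i$. So the contribution is at most $re(b)/|C|+r$.

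All orbits of the first two kinds have size $|C|$. Adding the contributions and using (6.2) gives (6.1). ∎

## References

[BM] J. Bertin, A. Mézard, *Déformations formelles des revêtements sauvagement ramifiés de courbes algébriques*, Invent. Math. 141 (2000), 195–238.

[CGH] T. Chinburg, R. Guralnick, D. Harbater, *Oort groups and lifting problems*, Compositio Math. 144 (2008), 849–866.

[D1] H. Dang, *Deforming cyclic covers in towers*, arXiv:2010.13614.

[D2] H. Dang, *The refined local lifting problem for cyclic covers of order four*, arXiv:2107.01780.

[Ga] M. Garuti, *Linear systems attached to cyclic inertia*, Proc. Sympos. Pure Math. 70 (2002), 377–386.

[GM] B. Green, M. Matignon, *Liftings of Galois covers of smooth curves*, Compositio Math. 113 (1998), 237–272.

[Go] D. Gorenstein, *Finite Groups*, 2nd ed., Chelsea, 1980.

[GV] G. van der Geer, M. van der Vlugt, *Reed–Muller codes and supersingular curves I*, Compositio Math. 84 (1992), 333–367.

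[Ha] T. Hayashi, *The strong Oort conjecture in odd characteristic*, arXiv:2612.26207.

[Ko] K. Kato, *Swan conductors for characters of degree one in the imperfect residue field case*, Contemp. Math. 83 (1989), 101–131.

[KR] J. Kalita, A. Ray, *The refined local lifting conjecture for metacyclic groups*, arXiv:2611.29297.

[Kz] N. Katz, *Local-to-global extensions of representations of fundamental groups*, Ann. Inst. Fourier 36 (1986), 69–106.

[Ma] M. Matignon, *$p$-groupes abéliens de type $(p,\dots,p)$ et disques ouverts $p$-adiques*, Manuscripta Math. 99 (1999), 93–109.

[OW] A. Obus, S. Wewers, *Cyclic extensions and the local lifting problem*, Ann. of Math. 180 (2014), 233–284.

[Po] F. Pop, *The Oort conjecture on lifting covers of curves*, Ann. of Math. 180 (2014), 285–322.

[Pr] R. Pries, *Equiramified deformations of covers in positive characteristic*, arXiv:math/0403056.

[Sa] M. Saïdi, *Fake liftings of Galois covers between smooth curves*, Adv. Stud. Pure Math. 63 (2012), 457–501.

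[Se] J.-P. Serre, *Local Fields*, Graduate Texts in Mathematics 67, Springer, 1979.
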